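\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{A Gibbs Run of Polynomial Length Does Not Determine the Marginal Likelihood}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that no generic method can recover the marginal likelihood from a Gibbs run of polynomial length. The prior is standard normal in dimension $d$, and the posterior is strongly log-concave with condition number as close to one as we like. The estimator receives $d^C$ sweeps of the stationary systematic-scan Gibbs sampler, together with every unnormalized full conditional density met on the way, and has unlimited computing time. For all $C$ and $\varepsilon>0$, there is a likelihood for which it misses the log marginal likelihood by more than $d^{1-\varepsilon}$, with probability tending to one. A single draw already gives error $O(d)$, while additional simulation gives any fixed accuracy at polynomial cost. The result also holds for componentwise Metropolis and slice updates. The proof constructs two models with different normalizing constants whose Gibbs samplers have matching time correlations up to any given order.
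\end{abstract}

\section{Introduction}

Bayesian model comparison rests on the marginal likelihood $Z=\int L(\theta)\pi(\theta)\,d\theta$, where $L$ is the likelihood and $\pi$ is the prior density of a parameter $\theta\in\R^d$. Ratios of marginal likelihoods are Bayes factors, and they determine the weights in model averaging. Since a model is usually fitted by Markov chain Monte Carlo (MCMC), one would like to obtain $Z$ from the run that has already been made.

Many estimators have been designed for this purpose. They include the harmonic mean (Newton and Raftery, 1994; Raftery et al., 2007), reciprocal importance sampling (Gelfand and Dey, 1994), and its truncated and learned versions (DiCiccio et al., 1997; Robert and Wraith, 2009; Polanska and McEwen, 2026). Llorente et al.\ (2023) survey the area. Metodiev et al.\ (2023) state the goal explicitly: a generic and accurate estimator that needs no simulation beyond the main run. For a normal posterior with known mean and covariance, their THAMES estimator has relative variance of order $\sqrt d/T$ with $T$ independent draws.

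Other methods do more work. With many blocks, the method of Chib (1995) uses reduced Gibbs runs in which some parameters are held fixed. Bridge sampling (Meng and Wong, 1996) evaluates the likelihood at new points. For strongly log-concave posteriors with bounded condition number, the annealing algorithm of Ge, Lee and Lu (2020) reaches any fixed relative accuracy with $d^{4/3}$ gradient evaluations, up to logarithmic factors. The question is whether such extra work is necessary.

The closest earlier result is that of Eldan (2011), who showed that polynomially many \emph{independent} uniform points do not determine the volume of a convex body. Chatterjee and Diaconis (2018) found the sample size required by importance sampling, but their bound concerns that particular estimator. Ge, Lee and Lu (2020) proved a nearly linear lower bound for all algorithms.

These results do not settle the question, because an MCMC run contains much more than independent draws. It shows how the posterior changes from one state to the next, and a Gibbs sampler handles a whole conditional density at every step. Information of this kind can matter. Trajectories allow efficient learning of Markov random fields in cases that are believed to be computationally hard with independent draws (Gaitonde, Moitra and Mossel, 2024; see also Bresler, Gamarnik and Shah, 2014).

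We prove that, for the systematic-scan Gibbs sampler, the extra work is necessary. We know of no earlier superpolynomial lower bound for estimating the normalizing constant of a well-conditioned log-concave density from an MCMC trajectory.

Section 2 describes the samplers and their output. Section 3 states the results and gives the construction behind them. Section 4 applies them to common samplers and estimators, and Section 5 discusses their limits. The proofs are in two appendices.

\section{Componentwise Posterior Simulation}

Throughout, the prior is $\N(0,I_d)$. For $0<\delta\le 1/2$, let $\mathcal L_{d,\delta}$ be the set of smooth positive likelihoods such that
\[
\|\nabla^2\log L(\theta)\|\le\delta\qquad\text{for all }\theta\in\R^d,
\]
in operator norm. The Hessian of the negative log posterior then lies between $(1-\delta)I_d$ and $(1+\delta)I_d$ everywhere. Thus multimodality, heavy tails and poor scaling are all excluded.

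A \emph{sweep} updates $\theta_1,\dots,\theta_d$ in this order. A coordinate with current value $x$ and full conditional density $f$ is replaced by a draw from a Markov kernel $P_f(x,\cdot)$. The Gibbs sampler has $P_f(x,dx')=f(x')\,dx'$.

\begin{assumption}
The kernel $P_f$ depends measurably on $f$ and leaves $f$ invariant. There is a constant $c_0>0$ with the following property. Suppose $f$ is log-concave and $f(x)\propto\exp(-x^2/2-\psi(x))$ with $\sup|\psi|\le1$. Then, for every $x$, the law of the fractional part of a draw from $P_f(x,\cdot)$ is at least $c_0$ times the uniform law on $[0,1)$.
\end{assumption}

We check this for the usual kernels in Section 4. The chain starts from an exact posterior draw. The \emph{output} $\mathcal O_T$ of $T$ sweeps consists of all $dT+1$ states and, for each of the $dT$ updates, the entire function
\[
x\longmapsto L(\theta_1,\dots,\theta_{j-1},x,\theta_{j+1},\dots,\theta_d),
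\]
where $\theta$ is the current state and $j$ is the coordinate being updated. It therefore contains the likelihood at each state and each full conditional used by the sampler, with its normalizing constant. An \emph{estimator} is any measurable, possibly randomized, function of $\mathcal O_T$.

\section{Estimating the marginal likelihood from the output}

\subsection{A lower bound for all estimators}

In the following two theorems the sampler satisfies Assumption 1, and $\delta\in(0,1/2]$, $\varepsilon\in(0,1)$ and $C>0$ are fixed.

\begin{theorem}\label{thm-main}
For runs of $T\le d^C$ sweeps,
\[
\sup_{\hat Z}\ \inf_{L\in\mathcal L_{d,\delta}}\ \Prob_L\Big(|\log\hat Z(\mathcal O_T)-\log Z|\le d^{1-\varepsilon}\Big)\ \longrightarrow\ 0\qquad\text{as }d\to\infty,
\]
where the supremum is over all estimators.
\end{theorem}

\begin{remark}
The exponent cannot be improved. Let $\theta$ be one posterior draw, $V$ the negative log posterior density, and $\hat\theta$ the mode. The Hessian bounds give $|V(\hat\theta)|\le 2d$. Convexity and integration by parts give $\E[V(\theta)-V(\hat\theta)]\le\E\langle\theta-\hat\theta,\nabla V(\theta)\rangle=d$. Hence $\log\{L(\theta)\pi(\theta)\}$ is within $12d$ of $\log Z$ with probability at least $0.9$. The worst-case error is thus $d^{1-o(1)}$ for one draw and for every polynomial run length.
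\end{remark}

The errors need not cancel in a Bayes factor.

\begin{theorem}\label{thm-bf}
Let $d$ be large. Consider any rule that chooses between two models using one run of at most $d^C$ sweeps from each, the runs being independent. There are $L_1,L_2\in\mathcal L_{d,\delta}$ with $|\log(Z_1/Z_2)|\ge d^{1-\varepsilon}$ for which the rule selects the model with the larger marginal likelihood with probability at most $1/2+1/d$.
\end{theorem}

\begin{remark}
If the first retained state has a law within total variation distance $\eta$ of the posterior, the law of the output changes by at most $\eta$. The theorems therefore apply to runs from which an adequate burn-in has been discarded.
\end{remark}

The proof has two steps. We first find two small models with different normalizing constants and matching time correlations. We then hide them in a posterior whose sampler reveals little more than those correlations. The general plan is the method of moment matching (Lepski, Nemirovski and Spokoiny, 1999). The difficulty is that the moments must match jointly at all times, along a path that itself responds to the hidden model.

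\subsection{Two models with matching time correlations}

Let $g=(g_e)_{e\in E}$ be a vector split into $r$ blocks, $E=E_1\cup\dots\cup E_r$. A \emph{form} is a function $F(g)$ that is linear in each block, and whose coefficients are real polynomials in a parameter $a$, vanishing at $a=0$.

Let $c(t)\in\{1,\dots,r\}$ be congruent to $t$ modulo $r$. Let $g_0$ be standard normal. For $t=1,\dots,N$, obtain $g_t$ from $g_{t-1}$ by replacing block $c(t)$ with a new standard normal vector. Put $w_t=F(g_t)$, and let $H_t$ be the gradient of $F$ with respect to block $c(t)$. This gradient is the same at $g_{t-1}$ and at $g_t$. Define
\begin{equation}\label{eq-weight}
\Omega=e^{-w_0}\prod_{t=1}^N e^{-w_t-|H_t|^2/2},\qquad \langle O\rangle=\frac{\E[\Omega\,O]}{\E[\Omega]}.
\end{equation}
The $t$th factor changes the law of the new block to $\N(-H_t,I)$. So $\langle\cdot\rangle$ represents expectation under the stationary Gibbs sampler for the density proportional to $e^{-F(g)-|g|^2/2}$. That function need not be integrable, and we read the expectations in \eqref{eq-weight} and in Proposition \ref{prop-match} as formal power series in $a$. We call
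\[
w_t\ \ (0\le t\le N),\qquad |H_t|^2\ \ (1\le t\le N),\qquad H_t\cdot H_{t+r}\ \ (1\le t\le N-r)
\]
the \emph{observables}.

\begin{proposition}\label{prop-match}
For every $k\ge1$ there are an even integer $r$ and an integer $n\ge1$ such that the following holds. For every $J\ge n$ there are forms $F^+,F^-$ with $r$ blocks and an integer $Q\ge1$ satisfying, modulo $a^{J+1}$,
\begin{align}
\langle O_1\cdots O_l\rangle^+&\equiv\langle O_1\cdots O_l\rangle^-,\label{eq-match}\\
\log\E e^{-F^-(g_0)}-\log\E e^{-F^+(g_0)}&\equiv Qa^n.\label{eq-gap}
\end{align}
Equation \eqref{eq-match} holds for every $N$, every $l\le k$ and all observables $O_1,\dots,O_l$.
\end{proposition}

\begin{remark}
The forms are built from connected graphs $\Gamma_S$, indexed by the nonempty subsets $S$ of a set of hubs and counted with signs $(-1)^{|S|}$. Each graph contributes $1$ to the log normalizing constant, and $\sum_{S\ne\emptyset}(-1)^{|S|}=-1$. In contrast, each term of a correlation of order $k$ leaves some hub untouched, and does not change when that hub is added or removed. These terms cancel in pairs. The fixed scan order ensures that the extra hub never offers a faster route between two observed parts of the graph.
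\end{remark}

\subsection{Hiding the models in a posterior}\label{sec-construction}

Fix a form $F$ with an even number $r$ of blocks. Let $b$ be a large integer, and set
\[
p=\lceil\log^2b\rceil,\qquad s=b^{-1/20},\qquad a=b^{-1/n},\qquad R=\log b .
\]
Split $\theta\in\R^{rbp}$ into $r$ consecutive blocks. Split block $c$ into $b$ consecutive \emph{cells} $\theta_{c,1},\dots,\theta_{c,b}\in\R^p$.

Choose a smooth map $\varphi$ of period one from $\R$ to the unit sphere of $\R^3$. We require that each $\varphi(x)$ has a zero coordinate, and that each standard basis vector is the value of $\varphi$ on an interval of length $1/6$. For example, $\varphi$ can go around the spherical triangle formed by the basis vectors, pausing at its corners. The \emph{feature} of a cell $\vartheta\in\R^p$ is the unit vector
\[
\Phi(\vartheta)=\varphi(\vartheta_1)\otimes\dots\otimes\varphi(\vartheta_p).
\]

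By Theorem 1.1 of Marcus, Spielman and Srivastava (2015), there is a 16-regular bipartite multigraph on $b+b$ vertices whose nontrivial eigenvalues have absolute value less than $2\sqrt{15}$. Its biadjacency matrix divided by 16 therefore has norm at most $1/2$ on $\one^\perp$. We call its edges \emph{links}. For a link $h=(i,i')$, put $h(c)=i$ for odd $c$ and $h(c)=i'$ for even $c$.

Let the \emph{tables} $A_{e,i}\in(\R^3)^{\otimes p}$ and $B_h\in(\R^3)^{\otimes rp}$ have independent standard normal entries. Define
\begin{align*}
G_e(\theta)&=b^{-1/2}\sum_{i=1}^b A_{e,i}\cdot\Phi(\theta_{c,i})\qquad(e\in E_c),\\
M(\theta)&=\frac s4\sum_h B_h\cdot\bigotimes_{c=1}^r\Phi(\theta_{c,h(c)}).
\end{align*}
Let $\chi$ be a smooth function equal to 1 on $[-1,1]$ and to 0 outside $[-2,2]$. Put $\tilde F(g)=F(g)\prod_e\chi(g_e/R)$. Our random likelihood is
\begin{equation}\label{eq-lik}
L=e^{-W},\qquad W(\theta)=M(\theta)+\tilde F(G(\theta)).
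\end{equation}
As the sampler moves, $G(\theta)$ imitates the Gibbs sampler of the small model. The term $M$ has variance $b^{9/10}$ and acts as observation noise, although its Hessian is small.

\begin{proposition}\label{prop-pair}
Fix a sampler satisfying Assumption 1, $\delta\in(0,1/2]$ and $\kappa\ge1$. There is an $r$ such that, for all large $b$, there are random likelihoods $L^\pm\in\mathcal L_{rbp,\delta}$ and nonrandom numbers $Z^\pm>0$ with the following properties.
\begin{enumerate}
\item The log marginal likelihood of $L^\pm$ is always within $b^{-\kappa}$ of $\log Z^\pm$, and $\log Z^--\log Z^+\ge1/(2b)$.
\item For $T\le b^\kappa$, the laws of $\mathcal O_T$ under $L^+$ and $L^-$, averaged over the likelihood, are within $b^{-\kappa}$ in total variation.
\end{enumerate}
\end{proposition}

\section{Examples}

\subsection{Samplers}

Let $f$ be as in Assumption 1.

\paragraph{Gibbs updates.} The density $f$ is at least $e^{-2}$ times the standard normal density, which is bounded below on $[0,1)$. So the assumption holds.

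\paragraph{Metropolis updates.} Take normal random walk proposals with a fixed variance. If $x\ge0$, each proposal in $[x-1,x]$ is accepted with probability at least $e^{-5/2}$. If $x<0$, the same is true of $[x,x+1]$. So the assumption holds. Recording rejected proposals does not help, since an estimator can simulate them from their conditional law given $\mathcal O_T$.

\paragraph{Slice updates.} With probability at least $e^{-5/2}$, the slice is an interval containing $[-1,1]$. The fractional part of a uniform draw from such an interval has density at least $1/2$. So exact slice updates satisfy the assumption.

\paragraph{Blocked Gibbs updates.} Suppose that a Gibbs sampler cycles through $B$ blocks of any sizes. Let the likelihood depend on only one coordinate of each block. Each block conditional is then a coordinate conditional times a standard normal density. Hence the theorems hold with $B$ in place of $d$.

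\subsection{Estimators}

Theorem \ref{thm-main} covers reciprocal importance sampling with any auxiliary density fitted to the output. This includes the harmonic mean, THAMES, and versions based on normalizing flows. It also covers Rao--Blackwellized estimators formed from the conditionals along the run. In particular, the $\sqrt d/T$ variance of THAMES for normal posteriors has no polynomial counterpart on $\mathcal L_{d,\delta}$ for this output, however small $\delta>0$ is.

The theorem does not cover Chib's reduced runs, bridge sampling or annealing, since these use the likelihood away from the lines that the main run has visited. The algorithm of Ge, Lee and Lu (2020) applies to all of $\mathcal L_{d,\delta}$. So on this class, polynomial cost is possible with additional simulation and impossible from the output alone.

\section{Discussion}

We have shown that a polynomially long Gibbs run can leave the marginal likelihood undetermined within a factor $\exp(d^{1-\varepsilon})$, even when the posterior is strongly log-concave and almost perfectly conditioned. An estimator based on such a run can have a polynomial guarantee only if it uses further evaluations or further knowledge of the model.

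This is a worst-case statement about generic estimators, which see the likelihood only through the run. Our likelihoods have long descriptions and are not meant to resemble applied models. The result does not conflict with the good behavior of THAMES when $d$ is fixed and the posterior is asymptotically normal.

We do not determine how much more than polynomial the run length must be, and we do not treat estimators that use the burn-in. The proof also uses the fixed scan order in an essential way, in Lemma \ref{lem-toggle}. The corresponding questions for random-scan Gibbs, Langevin and Hamiltonian samplers remain open.

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Achlioptas, D. and Coja-Oghlan, A. (2008). Algorithmic barriers from phase transitions. \emph{Proc.\ 49th FOCS}.
\item Barvinok, A. (2016). \emph{Combinatorics and Complexity of Partition Functions}. Springer.
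\item Bresler, G., Gamarnik, D. and Shah, D. (2014). Learning graphical models from the Glauber dynamics. arXiv:1410.7659.
\item Chatterjee, S. and Diaconis, P. (2018). The sample size required in importance sampling. \emph{Ann.\ Appl.\ Probab.} 28, 1099--1135.
\item Chib, S. (1995). Marginal likelihood from the Gibbs output. \emph{J.\ Amer.\ Statist.\ Assoc.} 90, 1313--1321.
\item DiCiccio, T. J., Kass, R. E., Raftery, A. E. and Wasserman, L. (1997). Computing Bayes factors by combining simulation and asymptotic approximations. \emph{J.\ Amer.\ Statist.\ Assoc.} 92, 903--915.
\item Eldan, R. (2011). A polynomial number of random points does not determine the volume of a convex body. \emph{Discrete Comput.\ Geom.} 46, 29--47.
\item Gaitonde, J., Moitra, A. and Mossel, E. (2024). Bypassing the noisy parity barrier: learning higher-order Markov random fields from dynamics. arXiv:2409.05284.
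\item Ge, R., Lee, H. and Lu, J. (2020). Estimating normalizing constants for log-concave distributions: algorithms and lower bounds. \emph{Proc.\ 52nd STOC}. arXiv:1911.03043.
\item Gelfand, A. E. and Dey, D. K. (1994). Bayesian model choice: asymptotics and exact calculations. \emph{J.\ R.\ Statist.\ Soc.\ B} 56, 501--514.
\item Gurau, R. and Ryan, J. P. (2012). Colored tensor models: a review. \emph{SIGMA} 8, 020.
\item Lepski, O., Nemirovski, A. and Spokoiny, V. (1999). On estimation of the $L_r$ norm of a regression function. \emph{Probab.\ Theory Related Fields} 113, 221--253.
\item Llorente, F., Martino, L., Delgado, D. and L\'opez-Santiago, J. (2023). Marginal likelihood computation for model selection and hypothesis testing: an extensive review. \emph{SIAM Review} 65, 3--58.
\item Marcus, A. W., Spielman, D. A. and Srivastava, N. (2015). Interlacing families IV: bipartite Ramanujan graphs of all sizes. arXiv:1505.08010.
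\item Meng, X.-L. and Wong, W. H. (1996). Simulating ratios of normalizing constants via a simple identity: a theoretical exploration. \emph{Statist.\ Sinica} 6, 831--860.
\item Metodiev, M., Perrot-Dock\`es, M., Ouadah, S., Irons, N. J. and Raftery, A. E. (2023). Easily computed marginal likelihoods from posterior simulation using the THAMES estimator. arXiv:2305.08952.
\item Newton, M. A. and Raftery, A. E. (1994). Approximate Bayesian inference with the weighted likelihood bootstrap. \emph{J.\ R.\ Statist.\ Soc.\ B} 56, 3--48.
\item Parisi, G. and Wu, Y.-S. (1981). Perturbation theory without gauge fixing. \emph{Sci.\ Sinica} 24, 483--496.
\item Polanska, A. and McEwen, J. D. (2026). Learned harmonic mean estimation of the marginal likelihood for multimodal posteriors with flow matching. arXiv:2601.18683.
\item Raftery, A. E., Newton, M. A., Satagopan, J. M. and Krivitsky, P. N. (2007). Estimating the integrated likelihood via posterior simulation using the harmonic mean identity. \emph{Bayesian Statistics 8}. Oxford University Press.
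\item Robert, C. P. and Wraith, D. (2009). Computational methods for Bayesian model choice. \emph{AIP Conf.\ Proc.} 1193, 251--262.
\end{list}}

\appendix
\section*{Appendix 1: Proofs of Theorems \ref{thm-main} and \ref{thm-bf} and Proposition \ref{prop-match}}

We first deduce both theorems from Proposition \ref{prop-pair}. We then prove Proposition \ref{prop-match} from Lemmas \ref{lem-coef} and \ref{lem-toggle}. Proposition \ref{prop-pair} is proved in Appendix 2.

\begin{proof}[Proof of Theorems \ref{thm-main} and \ref{thm-bf}]
Apply Proposition \ref{prop-pair} with $\kappa=4(C+2)/\varepsilon$ and $b=\lceil d^{\varepsilon/4}\rceil$, so that $b^\kappa\ge d^{C+2}$. Let $K=\lfloor d/(rbp)\rfloor$. For $0\le j\le K$, let $L^{(j)}$ be the product of $j$ copies of $L^-$ and $K-j$ copies of $L^+$. The copies are independent and act on disjoint consecutive groups of coordinates. The Hessian is block diagonal, so $L^{(j)}\in\mathcal L_{d,\delta}$.

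The output is a function of the independent outputs of the groups and of the unused coordinates. So its laws under $L^{(j)}$ and $L^{(0)}$ are within $Kb^{-\kappa}\le1/d$ in total variation. The log marginal likelihood of $L^{(j)}$ is within $1/d$ of
\[
j\log Z^-+(K-j)\log Z^+,
\]
and these $K+1$ numbers are spaced at least $1/(2b)$ apart.

Choose $j$ uniformly. Up to a total variation error of $1/d$, the output is independent of $j$. Any estimator therefore has error at most $d^{1-\varepsilon}$ with probability at most
\[
\frac{4b(d^{1-\varepsilon}+1)+1}{K+1}+\frac1d=O(d^{-\varepsilon/2}\log^2d).
\]
Some realization of the likelihood has a success probability no larger than this average. This proves Theorem \ref{thm-main}.

For Theorem \ref{thm-bf}, assign $L^{(0)}$ and $L^{(K)}$, drawn independently, to the two models in random order. Their log marginal likelihoods differ by at least $K/(2b)-2/d\ge d^{1-\varepsilon}$. The two orders give laws of the pair of outputs that are within $2/d$. So the average success probability is at most $1/2+1/d$.
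\end{proof}

\subsection*{The graphs}

We use Wick expansions indexed by edge-colored graphs, as in tensor models (Gurau and Ryan, 2012). Times are attached to the vertices, as in the expansion of Langevin dynamics by Parisi and Wu (1981).

Set $m=4k+1$, $r=m(m-1)$ and $q=2k+2$. Take $m$ vertices, called \emph{hubs}, and join each pair by a path with $2q+1$ edges. Give each pair its own number $c\in\{1,\dots,r/2\}$, and color its path alternately with $c$ and $c+r/2$. Each vertex belongs to its nearest hub.

For a nonempty set $S$ of hubs, take two copies of the subgraph induced by the vertices that belong to hubs in $S$. For each vertex of this subgraph, and each color in $\{1,\dots,r\}$ missing at that vertex, join its two copies by an edge of that color. We call these edges \emph{rungs}. The resulting multigraph $\Gamma_S$ is connected and has an even number $n_S$ of vertices. Each vertex meets exactly one edge of each color.

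Attach a variable $g_e$ to each edge, with colors as blocks, and an indeterminate $a_u$ to each vertex. Put
\[
F_S(g)=\sum_u a_u\prod_{e\ni u}g_e .
\]
For a formal series $X$ in the $a_u$, write $[X]$ for the coefficient of $\prod_u a_u$.

Consider a squarefree monomial $\prod_{u\in U}a_u$ in $\E[\Omega O_1\cdots O_l]$, $\E[\Omega]$ or $\E e^{-F_S}$. If $U$ is neither empty nor the whole vertex set, some edge has exactly one end in $U$. Its variable occurs only once, so the coefficient is zero. Since observables have no constant term, it follows that
\begin{equation}\label{eq-cumulant}
[\log\E e^{-F_S}]=1,\qquad [\operatorname{cum}(O_1,\dots,O_l)]=\big[\E[\Omega O_1\cdots O_l]\big],
\end{equation}
where $\operatorname{cum}$ is the joint cumulant under $\langle\cdot\rangle$.

Fix observables $O_1,\dots,O_l$ with $1\le l\le k$. A \emph{marking} makes one choice for each of them:
\begin{itemize}
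\item For $w_t$, it chooses a vertex and gives it the time $t$.
\item For $H_t\cdot H_{t'}$, where $t'\in\{t,t+r\}$, it chooses an ordered pair of vertices joined by an edge of color $c(t)$ and gives them the times $t$ and $t'$. That edge is called \emph{omitted}.
\end{itemize}
All chosen vertices must be distinct.

Let $\lambda_e(t)$ be the last time in $\{1,\dots,t\}$ at which the color of $e$ is updated, or 0 if there is none. This map is nondecreasing and idempotent, and $\lambda_e(t)\le t$. A \emph{schedule} extends a marking to times $t_u\in\{0,\dots,N\}$ for all vertices, such that
\begin{equation}\label{eq-schedule}
\lambda_e(t_u)=\lambda_e(t_v)\qquad\text{for each edge $e=uv$ that is not omitted.}
\end{equation}
Equivalently, $\lambda_e(t_u)\le t_v$ and $\lambda_e(t_v)\le t_u$ for each such edge. A marking is \emph{feasible} if it has a schedule.

\begin{lemma}\label{lem-coef}
The coefficient $[\operatorname{cum}(O_1,\dots,O_l)]$ is the sum of $(-1)^{\#\{\text{marked vertices}\}}$ over all feasible markings.
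\end{lemma}

\begin{proof}
We use \eqref{eq-cumulant}. The squarefree terms of $O_1\cdots O_l$ correspond to markings, and each unmarked vertex must be supplied by $\Omega$. A vertex can come from a factor $e^{-w_t}$, with sign $-1$. Alternatively, two vertices joined by an edge of color $c(t)$ can come together from $e^{-|H_t|^2/2}$, $t\ge1$, with total sign $-1$ and without the variable of that edge. In either case, the Gaussian expectation is 1 if the times satisfy \eqref{eq-schedule}, and 0 otherwise.

A pair of the second kind cancels the term in which both vertices come from $e^{-w_t}$. Such pairs are disjoint, because each vertex meets only one edge of each color. So only the \emph{reduced} schedules remain, namely those in which no two unmarked vertices have the same time $t\ge1$ and are joined by an edge of color $c(t)$. Each has the stated sign, because $n_S$ is even. It remains to show that a feasible marking has exactly one reduced schedule.

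The pointwise minimum of two schedules is a schedule, so there is a least schedule $t^*$. It is reduced. Otherwise we could lower the times of an offending pair from $t$ to $t-1$ and still satisfy \eqref{eq-schedule}.

Let $(t_u)$ be any other schedule. Among the vertices with $t_u>t_u^*$, which are all unmarked, choose $u$ with $t_u$ largest. Let $e=uv$ be its edge of color $c(t_u)$. Then $\lambda_e(t_v)=t_u$, so $t_v\ge t_u$. Also $\lambda_e(t_v^*)=\lambda_e(t_u^*)<t_u$, so $t_v^*<t_u$. Thus $t_v>t_v^*$. Hence $v$ is unmarked, and $t_v=t_u$ by the choice of $u$. The schedule is not reduced.
\end{proof}

Say that a vertex \emph{touches} a hub $x$ if it is a copy of $x$, or of an interior vertex of one of the $m-1$ paths ending at $x$.

\begin{lemma}\label{lem-toggle}
Let $S$ be nonempty and $x\notin S$. The graphs $\Gamma_S$ and $\Gamma_{S\cup\{x\}}$ have the same feasible markings among those in which no marked vertex touches $x$.
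\end{lemma}

\begin{proof}
The vertices that do not touch $x$ induce the same subgraph $\Gamma^\circ$ in both graphs. It contains all marked vertices and omitted edges. It suffices to show that a schedule on $\Gamma^\circ$ extends to either graph.

Define the \emph{value} of a walk $e_1,\dots,e_j$ that starts at $u\in\Gamma^\circ$ to be $\lambda_{e_j}\circ\dots\circ\lambda_{e_1}(t_u)$. Deleting maps from this composition can only increase it. For each vertex outside $\Gamma^\circ$, take as its time the largest value of a walk that starts in $\Gamma^\circ$, stays outside afterwards, and ends at that vertex. These times form a schedule provided that each excursion from $u\in\Gamma^\circ$ to $v\in\Gamma^\circ$, through outside vertices, has value at most $t_v$. The ends of an excursion are copies of hubs in $S$.

We use two facts. First, the times of adjacent vertices of $\Gamma^\circ$ differ by at most $r$, whether or not the edge is omitted. Second, if $j$ edges alternate between colors $c$ and $c+r/2$, their composition $\lambda$ satisfies
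\begin{equation}\label{eq-delay}
t-(j+1)r/2\ \le\ \lambda(t)\ \le\ \max\{0,\ t-(j-1)r/2\}.
\end{equation}
Indeed, the first map subtracts less than $r$, and each later one subtracts exactly $r/2$, until zero is reached.

\textbf{Case 1: $u=v$.} The value is at most $t_u$.

\textbf{Case 2: $u$ and $v$ are the two copies of one hub.} The first and last edges of the excursion have the same color, and its second edge has a different color. So its value is at most $\max\{0,t_u-r\}$. This is at most $t_v$, since a rung joins $u$ to $v$.

\textbf{Case 3: $u$ and $v$ are copies of different hubs.} The excursion crosses the whole path from the first hub to $x$, and then the whole path from $x$ to the second. By \eqref{eq-delay}, its value is at most $\max\{0,t_u-2qr\}$. Inside $\Gamma^\circ$, we can go from $u$ to $v$ by the direct path and at most one rung. At most $k$ edges of this path are omitted, and they split the others into at most $k+1$ alternating runs. Hence
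\[
t_v\ \ge\ t_u-\frac{(2q+1)+(k+1)}2\,r-kr-r\ \ge\ t_u-2qr .
\]
Since also $t_v\ge0$, the value is at most $t_v$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-match}]
A list of marked vertices has at most $2k$ members, and each touches at most two hubs. Since $m=4k+1$, some hub $x$ is untouched. For this list, pair each $S\not\ni x$ with $S\cup\{x\}$, noting that the list is not a marking of $\Gamma_{\{x\}}$. Lemmas \ref{lem-coef} and \ref{lem-toggle} and Equation \eqref{eq-cumulant} give
\begin{equation}\label{eq-euler}
\sum_{S\neq\emptyset}(-1)^{|S|}[\operatorname{cum}_S(O_1,\dots,O_l)]=0,\qquad
\sum_{S\neq\emptyset}(-1)^{|S|}[\log\E e^{-F_S}]=-1 .
\end{equation}

We now isolate these coefficients. Let $n$ be a common multiple of the $n_S$. For signs $\sigma_u=\pm1$ and $i\in\{1,\dots,J+1\}$, let $F_{S,\sigma,i}$ be $F_S$ with $a_u=\sigma_u\,i\,a^{n/n_S}$. Solve a Vandermonde system to find rational numbers $\beta_{S,i}$ such that
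\[
\sum_i\beta_{S,i}\,i^{\,n_S}=1,\qquad \sum_i\beta_{S,i}\,i^{\,n_S+2j}=0\quad(1\le j\le J).
\]
For any formal series $X$ in the $a_u$,
\begin{equation}\label{eq-extract}
\sum_{\sigma,i}2^{-n_S}\Big(\prod_u\sigma_u\Big)\beta_{S,i}\,X\big((\sigma_u\,i\,a^{n/n_S})_u\big)\equiv[X]\,a^n\pmod{a^{J+1}}.
\end{equation}
This holds because the sum over $\sigma$ keeps only the monomials that are odd in every $a_u$, and the sum over $i$ removes those of degrees $n_S+2,\dots,n_S+2J$.

Choose an integer $Q\ge1$ so that all the numbers $Q(-1)^{|S|}2^{-n_S}(\prod_u\sigma_u)\beta_{S,i}$ are integers. If such an integer is positive, put that many copies of $F_{S,\sigma,i}$ into $F^+$. If it is negative, put as many copies as its absolute value into $F^-$. Each of $F^\pm$ is the sum of its copies, taken on disjoint sets of variables and with colors as blocks.

For such a sum, $\Omega$ factorizes and the observables add. So joint cumulants and log normalizing constants add. Equations \eqref{eq-euler} and \eqref{eq-extract} now give \eqref{eq-gap}, and show that joint cumulants of order at most $k$ agree modulo $a^{J+1}$. Moments are polynomials in cumulants, so \eqref{eq-match} follows.
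\end{proof}

\section*{Appendix 2: Proof of Proposition \ref{prop-pair}}

Apply Proposition \ref{prop-match} with $k=\lceil8\kappa+4\rceil$ and $J=2n\lceil2\kappa+1\rceil$. Let $F$ be either of $F^\pm$, and let $L$ be given by \eqref{eq-lik}. The forms do not depend on $b$, except through the value $a=b^{-1/n}$. A quantity is \emph{negligible} if it is $O(b^{-j})$ for every $j$, and $\tilde O$ hides powers of $\log b$. Constants may depend on $\kappa$, $\delta$ and the sampler.

We may take $T=\lfloor b^\kappa\rfloor$. A \emph{pass} updates the $bp$ coordinates of one block. There are $N=rT$ passes, and pass $t$ updates block $c(t)$. We call $[-R,R]^E$ the \emph{box}, and write $Z_F=\E e^{-\tilde F(g)}$ for standard normal $g$.

Lemma \ref{lem-tables} shows that $L$ lies in our class and finds its marginal likelihood. Lemma \ref{lem-couple} replaces the run by a simpler one. Lemmas \ref{lem-regular} and \ref{lem-density} give the density of the simpler run. We then compare the two densities.

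\begin{lemma}\label{lem-tables}
We have $\E Z=e^{s^2b/2}Z_F$, and $\operatorname{Var}(Z/\E Z)$ is negligible. Outside an event of negligible probability, the following also hold.
\begin{enumerate}
\item The inner product of each table with any tensor product of unit vectors of $\R^3$ is at most $\log^2b$ in absolute value.
\item $L\in\mathcal L_{rbp,\delta}$, and $W$ and each $G_e$ vary by at most 1 along any coordinate line.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a $1/(2rp)$-net of the unit sphere of $\R^3$. The supremum in statement 1 is at most twice the maximum over tensor products of net points. There are $\exp(O(p\log p))$ such products. A union bound gives failure probability at most $O(b)\exp(O(p\log p)-\log^4b/8)$, which is negligible.

Given statement 1, each term in the sums defining $G_e$ and $M$ is $O(\log^2b)$, as are its first and second partial derivatives. Each coordinate occurs in 16 terms of $M$, and each term involves $rp$ coordinates. Thus $\|\nabla^2M\|=\tilde O(s)$, $|\nabla G_e|=\tilde O(1)$ and $\|\nabla^2G_e\|=\tilde O(b^{-1/2})$. Moreover, $\tilde F$ and its first two derivatives are $\tilde O(a)$. So $\|\nabla^2W\|=\tilde O(s+a)$. Along a coordinate line, $W$ varies by $\tilde O(s+a)$ and $G_e$ by $\tilde O(b^{-1/2})$. This proves statement 2.

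For fixed $\theta$, the vector $G(\theta)$ is standard normal and independent of $M(\theta)\sim\N(0,s^2b)$. This gives $\E Z$. Now draw $\theta,\theta'$ independently from the prior, and let $I$ be the number of cells whose two features are not orthogonal. Then $I$ is binomial with $rb$ trials and success probability at most $e^{-c_1p}$, for a constant $c_1>0$. The ratio
\[
\E[L(\theta)L(\theta')\mid\theta,\theta']\,/\,(\E Z)^2
\]
equals 1 if $I=0$. It is always at most $e^{1+I}$, since $\operatorname{Cov}(M(\theta),M(\theta'))\le I$ and $\sup|\tilde F|\le1/4$. Therefore
\[
\operatorname{Var}(Z/\E Z)\le e\{(1+e^{1-c_1p})^{rb}-1\},
\]
which is negligible.
\end{proof}

\subsection*{Planting and the idealized run}

We use the planting argument familiar from random constraint problems (Achlioptas and Coja-Oghlan, 2008). Reweight the law of the tables by $Z/\E Z$. By Lemma \ref{lem-tables}, this is a negligible change in total variation. Under the resulting \emph{planted} law, the tables and the initial state have joint density $e^{-W(\theta)}/\E Z$ with respect to independent standard normals. By invariance, this is also their joint law after every update.

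For cell $i$ of block $c$, define
\[
z_{c,i}=\frac14\sum_{h:\,h(c)=i}B_h\cdot\bigotimes_{c'}\Phi(\theta_{c',h(c')}),\qquad
U_{c,i}=\big(A_{e,i}\cdot\Phi(\theta_{c,i})\big)_{e\in E_c}.
\]
Under the planted law, at every update and for every $c$,
\begin{equation}\label{eq-stationary}
(z_{c,i})_i\sim\N(-s\one,I_b),\qquad G(\theta)\text{ has density }e^{-\tilde F}/Z_F\text{ with respect to }\N(0,I).
\end{equation}
Let $g_t$ be the value of $G$ after pass $t$, and define $w_t$ and $H_t$ from it as in Section 3.2. During pass $t$, the \emph{level} of a pair $(z,U)$ is
\[
y=sz+b^{-1/2}H_t\cdot U .
\]
As long as $G$ is in the box, $W$ is the sum of the levels of the $b$ cells of the active block. This is because $F$ is linear in that block.

Let $\Lambda_t$ have $(i',i)$ entry equal to $1/16$ times the number of links with $h(c(t))=i$ and $h(c(t+1))=i'$. This matrix is doubly stochastic and has norm at most $1/2$ on $\one^\perp$. A bar will denote projection onto $\one^\perp$. We define an \emph{idealized run}, in which the tables are replaced by new random variables at every step.

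\emph{Start.} Draw $\theta$ from the prior and $z_0\sim\N(-s\one,I_b)$. Independently, draw the $U_{c,i}$ with density $e^{-\tilde F(g_0)}/Z_F$ with respect to standard normals. Here, and after each pass, block $c$ of $g_t$ is $b^{-1/2}\sum_iU_{c,i}$. Put $W_0=s\sum_iz_{0,i}+w_0$.

\emph{Between passes.} Given $z_t$, $0\le t\le N$, draw successively in $\one^\perp$
\begin{equation}\label{eq-zeta}
\zeta_t\sim\N(\tfrac12\bar z_t,\tfrac14I),\qquad
\zeta_t'\sim\N(2\Lambda_t\zeta_t,\tfrac12I-2\Lambda_t\Lambda_t^{\mathsf T}),\qquad
\xi_t'\sim\N(0,\tfrac12I).
\end{equation}
Let $z'_{t+1}$ have the same sum as $z_t$, with $\bar z'_{t+1}=\zeta_t'+\xi_t'$. Adding the covariances shows that
\begin{equation}\label{eq-margin}
z'_{t+1}\mid z_t\ \sim\ \N(\Lambda_tz_t,\ I-\Lambda_t\Lambda_t^{\mathsf T}).
\end{equation}

\emph{Pass $t$.} Cell $i$ starts with the pair $(z'_{t,i},U_{c(t),i})$, whose level we call $y'_{t,i}$. At each of its $p$ updates, let $(z^0,U^0)$ be its current pair. Let $\varphi_0$ be the value of $\varphi$ at the current coordinate, and complete it by a fixed measurable rule to an orthonormal basis $\varphi_0,\varphi_1,\varphi_2$. Draw new standard normal pairs $(z^1,U^1)$ and $(z^2,U^2)$, whose levels we call \emph{answers}. Set
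\begin{equation}\label{eq-line}
(z(x),U(x))=\sum_{l=0}^2(\varphi(x)\cdot\varphi_l)\,(z^l,U^l),
\end{equation}
and let $y(x)$ be its level. Move the coordinate by $P_f$, where $f(x)\propto e^{-x^2/2-y(x)}$, and update the pair by \eqref{eq-line}. Along this line, $W$ is taken to be the sum of the levels of the active cells. At the end of the pass, let $z_t$ and $y_t$ be the vectors of $z$-values and levels, and put $W_t=\sum_iy_{t,i}$.

The \emph{record} consists of all states, $W_0$, all $\bar y'_t$, all answers, and all $\zeta_t,\zeta'_t$. Since $\sum_iy'_{t,i}=W_{t-1}$, the record determines every level. So it determines the output, by a rule that does not depend on $F$.

\begin{lemma}\label{lem-couple}
The planted and idealized runs can be coupled so that, outside an event of negligible probability, they have the same output and the same pairs $(z,U)$, all $g_t$ lie in the box, and in every pass each active cell ends with a feature orthogonal to the one it started with.
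\end{lemma}

\begin{proof}
Consider one cell in the planted run, and let $\vartheta[\nu]$ be its value after $\nu$ of its own updates. Call the cell \emph{separated} if, whenever $\nu'\ge\nu+p-1$, there are at least three positions $j$ with $\varphi(\vartheta_j[\nu])\perp\varphi(\vartheta_j[\nu'])$.

Condition on tables that satisfy Lemma \ref{lem-tables}. The last $p-1$ updates up to $\nu'$ concern different positions. By Assumption 1, each gives the required orthogonality with conditional probability at least $c_0/6$. A binomial tail bound and a union bound show that all cells are separated, except with negligible probability. Separation implies the last claim of the lemma. Also, by \eqref{eq-stationary} and Lemma \ref{lem-tables}, $G$ stays in the box along every line used, except with negligible probability. Stop the run when either property first fails.

Let $S_\nu$ be the three-dimensional span of the features on the line of update $\nu$. Let $S_\nu^0$ be the orthogonal complement of $\Phi(\vartheta[\nu-1])$ in $S_\nu$. We claim that, until the run stops,
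\begin{equation}\label{eq-fresh}
S_{\nu'}^0\perp S_\nu\qquad\text{for all }\nu<\nu'.
\end{equation}
Let $j$ and $j'$ be the positions updated at $\nu$ and $\nu'$. If $\nu'-\nu<p$, position $j'$ is not updated at any of the steps $\nu,\dots,\nu'-1$. So the two spaces are orthogonal in tensor factor $j'$. If $\nu'-\nu\ge p$, separation of $\vartheta[\nu]$ and $\vartheta[\nu'-1]$ gives orthogonality in a factor other than $j$ and $j'$. This proves \eqref{eq-fresh}. Each $S^0_{\nu'}$ is also orthogonal to the initial feature, which lies in $S_1$ and is orthogonal to $S_1^0$.

Now expose the tables only as they are needed. Planting affects only their components along the initial features. By \eqref{eq-fresh}, each update needs two new components of each table involving the active cell, in directions orthogonal to all those exposed earlier. For $B_h$, the orthogonality holds in the factor belonging to that cell. The new components are therefore independent standard normals. This gives the rule \eqref{eq-line}.

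It remains to check \eqref{eq-margin}. Within a pass, the sampler depends on the new components of the $B_h$ only through their sums over the 16 links at each cell. The deviations from the corresponding means are independent of those sums, and so of the sampler's moves. Each final feature is orthogonal to the starting one. So the final value of a link is a linear combination of its new components, with a unit coefficient vector that is common to all links at the cell. Given the history of states and pairs, the final link values are thus distributed as independent standard normals conditioned on $z_t$. Summing them over the cells of the next block gives \eqref{eq-margin}.

The same conditional law holds at time 0, when the link values are independent $\N(-s/4,1)$. The individual link values affect the later states and pairs only through $z'_{t+1}$. Finally, adjoin $\zeta_t,\zeta'_t,\xi'_t$ from their conditional law given $z_t$ and $z'_{t+1}$. The two runs then have the same law until they stop.
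\end{proof}

\subsection*{The density of the record}

Consider a record in which every active cell ends each pass with a feature orthogonal to its starting one. By \eqref{eq-line}, the final pair of a cell is a linear combination of its starting pair and its $2p$ new pairs, with a unit coefficient vector. The coefficient of the starting pair is the inner product of the two features, which is zero. Hence an orthogonal map, determined by the states, takes the $2pb$ answers of pass $t$ to $(y_t,\rho_t)$, for a vector $\rho_t\in\R^{(2p-1)b}$.

For $1-r\le t\le N$, let $X_t$ be the matrix with the one or two columns
\[
\bar y_t-s\zeta_t\quad(\text{if }t\ge1),\qquad \bar y'_{t+r}-s\zeta'_{t+r-1}\quad(\text{if }t+r\le N).
\]
These are the two noisy views of the vectors $U_{c(t),i}$ that are held between passes $t$ and $t+r$. Call the record \emph{regular} if, for every $t$ for which the expressions are defined,
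\begin{equation}\label{eq-regular}
|W_t+s^2b|,\qquad \Big|\frac{|\rho_t|^2}{s^2}-(2p-1)b+s^2b\Big|,\qquad \Big\|\frac2{s^2}X_t^{\mathsf T}X_t-(b-1)I\Big\|
\end{equation}
are all at most $b^{3/5}$. This definition does not involve $F$.

\begin{lemma}\label{lem-regular}
The record is regular, except with negligible probability.
\end{lemma}

\begin{proof}
Use the coupling of Lemma \ref{lem-couple}. Each estimate below holds for all $t$ outside an event of negligible probability, by normal and chi-squared tail bounds.

In the box, $w_t$ and $|H_t|$ are $\tilde O(a)$. By Lemma \ref{lem-tables}, $|U_{c,i}|=\tilde O(1)$. Hence $|y_t-sz_t|\le1$ and $|y'_t-sz'_t|\le1$. By \eqref{eq-stationary},
\[
W_t=-s^2b+O(\sqrt b),\qquad |y_t|^2/s^2=b+s^2b+O(b^{11/20}).
\]
Given the past, the answers of pass $t$ are independent $\N(0,s^2+|H_t|^2/b)$. Their sum of squares is therefore $s^2\{2pb+O(b^{11/20})\}$. Subtracting $|y_t|^2$ gives the bound for $\rho_t$.

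Put $\xi_t=\bar z_t-\zeta_t$. The columns of $X_t$ are within distance 1 of $s\xi_t$ and $s\xi'_{t+r-1}$. By \eqref{eq-stationary} and \eqref{eq-zeta}, both $|\xi_t|^2$ and $|\xi'_{t+r-1}|^2$ equal $b/2+\tilde O(\sqrt b)$. The vector $\xi'_{t+r-1}$ is drawn independently of $\xi_t$, so their inner product is $\tilde O(\sqrt b)$. Thus the last quantity in \eqref{eq-regular} is $O(b^{11/20})$.
\end{proof}

Let $o$ denote the vector of all observables.

\begin{lemma}\label{lem-density}
At a regular record, the density of the record, jointly with the event that all $g_t$ lie in the box, is
\begin{equation}\label{eq-density}
D\cdot Z_F^{-1}\,\E\big[1\{\text{all }g_t\text{ in the box}\}\ \Omega\ e^{\mathcal E(o)}\big].
\end{equation}
The expectation is over the standard normal process of Section 3.2. The dominating measure does not depend on $F$. The number $D$ and the function $\mathcal E$ depend on the record but not on $F$. The function $\mathcal E$ is a sum of at most three terms for each $t$, involving only observables with indices $t$ and $t+r$. Each term vanishes at the origin, and is holomorphic and $O(b^{-1/20})$ on the polydisc of radius $b^{1/4}$.
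\end{lemma}

\begin{proof}
Write the joint density of the record and of all the $U$-variables drawn as a product of conditional densities, in chronological order. The sampler's transitions, the law of $\zeta'_t$ given $\zeta_t$, and the marginal laws of $\zeta_0$ and the initial state involve only the record. We absorb them into the dominating measure. On the box, the initial density of $(z_0,U)$ with respect to standard normals is $e^{-W_0-s^2b/2}/Z_F$. Its numerator also involves only the record.

Fix the record. The orthogonal maps above are now fixed, and we apply them to the new $U$-variables too. These split into independent standard normal parts: the blocks of the $g_t$, the centered parts of the vectors $U_{c,i}$ held between passes, and the parts belonging to the $\rho_t$. The $w_t$ and $H_t$ depend only on the first of these.

The standard normal density of $\bar z_t$, times the density of $\zeta_t$ given $\bar z_t$, equals the product of the $\N(0,I/2)$ densities of $\zeta_t$ and of $\xi_t=\bar z_t-\zeta_t$. The first of these two factors involves only the record. We now integrate out all parts other than the $g_t$. What remains is a product of three kinds of normal densities:
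\begin{enumerate}
\item that of $W_t$ under $\N(w_t,s^2b)$, for $0\le t\le N$;
\item that of $\rho_t$ under $\N(0,(s^2+|H_t|^2/b)I)$, for $1\le t\le N$;
\item that of the $b-1$ rows of $X_t$, in an orthonormal basis of $\one^\perp$, as independent $\N(0,\tfrac12s^2I+\Sigma_t/b)$ vectors.
\end{enumerate}
Here $\Sigma_t$ is the Gram matrix of those of $H_t,H_{t+r}$ that correspond to columns of $X_t$. Divide each density by its value at $o=0$, and collect the divisors in $D$.

The logarithm of the first ratio is
\[
-w_t+\frac{(W_t+s^2b)w_t-w_t^2/2}{s^2b}.
\]
The logarithms of the other two have the form
\[
-\frac\nu2\log\det(I+Y)+\frac12\operatorname{tr}\big[S\{I-(I+Y)^{-1}\}\big]
=\frac12\operatorname{tr}[(S-\nu I)Y]+O(pb\,\|Y\|^2).
\]
For the second ratio, $\nu=(2p-1)b$, $S=|\rho_t|^2/s^2$ and $Y=|H_t|^2/(s^2b)$. By \eqref{eq-regular}, its linear term is $-|H_t|^2/2+O(b^{3/5}|Y|)$. For the third, $\nu=b-1$, $S=2X_t^{\mathsf T}X_t/s^2$ and $Y=2\Sigma_t/(s^2b)$. Its linear term is $O(b^{3/5}\|Y\|)$.

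The terms $-w_t$ and $-|H_t|^2/2$ add up to $\log\Omega$. Let $\mathcal E$ be the sum of the remainders. Since $s^2b=b^{9/10}$, each remainder is holomorphic on the polydisc of radius $b^{1/4}$, and is $O(b^{-1/20}+pb^{-3/10})$ there.
\end{proof}

The last step shows that a partition function has no zeros and truncates the Taylor series of its logarithm, in the manner of Barvinok (2016).

\begin{proof}[Proof of Proposition \ref{prop-pair}]
Fix a regular record. Let $\E_R$ denote expectation when each standard normal variable in Section 3.2 is conditioned to lie in $[-R,R]$. Treating $a$ as a complex variable, define
\[
\Xi(\eta,a)=\E_R\big[\Omega\,e^{\mathcal E(\eta o)}\big],\qquad |\eta|\le b^{1/4},\quad |a|\le b^{-1/(2n)} .
\]
On this domain each observable is $\tilde O(b^{-1/(2n)})$. So $\eta o$ lies in the polydisc of Lemma \ref{lem-density}.

\paragraph{The function $\Xi$ has no zeros.} Let $x_0=g_0$, and let $x_j$ collect the variables drawn in sweeps $2j-1$ and $2j$. Each factor of the integrand involves at most three consecutive sweeps. So the integrand can be written as $\prod_j\Theta_j(x_{j-1},x_j)$, with at most $T$ factors and $|\Theta_j-1|\le1/10$ for large $b$. Put
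\[
f_0=1,\qquad f_j(x)=\E_R[f_{j-1}(x_{j-1})\Theta_j(x_{j-1},x)],\qquad I_j=\E_Rf_j(x_j).
\]
If $\sup|f_{j-1}|\le2|I_{j-1}|$, then $|f_j-I_{j-1}|\le|I_{j-1}|/5$. Hence $|I_j/I_{j-1}-1|\le1/5$ and $\sup|f_j|\le2|I_j|$. By induction, $\log\Xi=\sum_j\log(I_j/I_{j-1})$ is holomorphic and bounded by $T$.

\paragraph{Comparing the two forms.} Let $\Psi(\eta,a)=\log\Xi(\eta,a)-\log\Xi(0,a)$, and expand it in powers $\eta^ia^j$. At $\eta=1$ and $a=b^{-1/n}$, Cauchy's estimates show that the terms with $i>k$ or $j>J$ contribute
\[
O\big(T\{b^{-k/4}+b^{-J/(2n)}\}\big)=O(b^{-\kappa-1}).
\]
Each of the remaining coefficients is a fixed polynomial in sums of polynomially many moments of bounded degree, with bounded coefficients. Replacing $\E_R$ by $\E$ therefore changes it negligibly. After this replacement, it is the coefficient of $\eta^ia^j$ in the formal series $\log\langle e^{\mathcal E(\eta o)}\rangle$. For $i\le k$, this depends on $F$ only through moments of at most $k$ observables. By \eqref{eq-match}, it is the same for $F^+$ and $F^-$. Thus, uniformly over regular records,
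\begin{equation}\label{eq-psi}
\Psi^+(1,b^{-1/n})-\Psi^-(1,b^{-1/n})=O(b^{-\kappa-1}).
\end{equation}

Expression \eqref{eq-density} equals $De^{\Psi(1,b^{-1/n})}$ times $Z_F^{-1}\E[1\{\text{all }g_t\text{ in the box}\}\,\Omega]$. This last factor is the probability that the chain with initial density $e^{-\tilde F}/Z_F$ and updates $\N(-H_t,I)$ stays in the box. It differs from 1 negligibly, because $|H_t|\le1$ in the box.

By \eqref{eq-psi}, the two densities \eqref{eq-density} agree within a factor $1+O(b^{-\kappa-1})$. By Lemmas \ref{lem-couple} and \ref{lem-regular}, they account for all but a negligible part of the probability. So the laws of the two records are within $O(b^{-\kappa-1})$ in total variation. Undoing the coupling and the planting gives the same bound for the actual outputs.

\paragraph{The gap in the marginal likelihood.} Put $Z^\pm=e^{s^2b/2}Z_{F^\pm}$. The number $\log Z_F$ differs negligibly from $\log\E_Re^{-F}$, which is holomorphic and bounded for $|a|\le b^{-1/(2n)}$. Truncate its Taylor series at degree $J$, and replace $\E_R$ by $\E$ as before. Equation \eqref{eq-gap} gives
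\[
\log Z^--\log Z^+=Q/b+O(b^{-2})\ge1/(2b).
\]

Finally, condition the tables on the event that $L\in\mathcal L_{rbp,\delta}$ and $|\log Z-\log Z^\pm|\le b^{-\kappa}$. By Lemma \ref{lem-tables} and Chebyshev's inequality, this event fails with negligible probability. The conditioned likelihoods $L^\pm$ have both required properties for all large $b$.
\end{proof}

\end{document}
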